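# Optimal orientation-free tests of general relativity with the amplitudes of higher-order gravitational-wave modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplitudes of subdominant modes in binary black hole signals have been compared with general relativity for a few loud events. These tests reach deviations of order unity and suffer from degeneracies with the orientation of the binary. We eliminate the orientation exactly, using quadratic identities between the mode amplitudes, and construct a test for whole catalogs. Its confidence sets have guaranteed coverage with unknown masses, spins, distances and orientations, and need no population prior. For binaries with unequal masses, the resolution on the main deviation parameter is of order $[\sum\sigma_4^2\min(1,\sigma_3^4)]^{-1/2}$, where $\sigma_3$ and $\sigma_4$ measure the signal-to-noise ratios of the (3,3) and (4,4) modes. This holds even if neither mode is detectable in any event. We prove that no analysis can improve on this order, even one that knows the true population. For loud (3,3) modes we also obtain the leading constant. The results are analytic, and no detector data are analyzed.

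## I. Introduction

Higher-order modes have been observed in several gravitational-wave signals, including GW190412, GW190814 and GW241011 [1–3]. Their strengths relative to the quadrupole are predicted by general relativity (GR). To test this prediction, Islam et al. [4] and Puecher et al. [5] write

$$
H\equiv h_+-ih_\times=\sum_{\ell,m}k_{\ell|m|}\,Y^{\ell m}_{-2}(\iota,\phi)\,h_{\ell m}(t),\qquad k_{\ell m}=1+c_{\ell m},\qquad k_{22}=1. \tag{1}
$$

GR corresponds to $c_{\ell m}=0$. Puecher et al. varied $c_{33}$ and $c_{21}$ one at a time. They concluded that confident detection with second-generation instruments requires $c_{33}\gtrsim1.5$ or $c_{21}\gtrsim3$. They also found bimodal posteriors for $c_{33}$, which they traced to the inclination $\iota$.

Gupta et al. [6] added the (4,4) and (3,2) modes and identified a further degeneracy with the phase $\phi$. They report $c_{33}=0.00^{+0.46}_{-1.82}$ for GW241011 and $c_{44}=-0.30^{+1.16}_{-3.45}$ for GW230814. The LIGO–Virgo–KAGRA analyses use only events in which the mode is individually significant [3,7]. All applications that we know of proceed event by event and rely on priors for the source parameters.

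Here we ask how small a common deviation can be detected with a catalog. Multiplying single-event likelihoods requires a population model. Maximizing over each event's parameters instead can leave a bias that does not decrease with the number of events [8]. We avoid both problems. Our main result concerns

$$
\kappa=\frac{(1+c_{33})^2}{1+c_{44}}.
$$

For asymmetric binaries that are not concentrated near face-on or face-off, the best possible resolution on $\kappa$ is, up to constant factors,

$$
\Delta\kappa\asymp\Big[\sum_i\sigma_{4,i}^2\min(1,\sigma_{3,i}^4)\Big]^{-1/2}. \tag{2}
$$

Here $\sigma_3$ and $\sigma_4$ are the predicted signal-to-noise ratios (SNRs) of the two modes, without their factors $\sin\iota$ and $\sin^2\iota$. We give an explicit test that attains Eq. (2). Related tests measure $c_{21}$, $c_{32}$ and the sign of $1+c_{33}$.

Several ingredients come from earlier work. The angular dependence of the mode ratios is well known [9]. Cancelling nuisance parameters through "closure" quantities goes back to radio interferometry [10]. Ringdown studies have used relations between modes for consistency tests [11] and for coherent stacking [12]. On the statistical side we use data splitting by added noise [13], the mean-value property of analytic functions [14], a Gaussian inequality of Klartag [15], and a moment method from multi-reference alignment [16].

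Section II derives the identities. Section III constructs the confidence sets and proves their coverage. Section IV establishes their size and the matching lower bound, and Sec. V concludes.

## II. Properties of the harmonics and waveform model

We consider nonprecessing quasicircular binaries, for which $h_{\ell,-m}=(-1)^\ell\bar h_{\ell m}$. We keep the five modes of IMRPhenomXPHM [17]. As in frequency-domain models, each $h_{\ell m}$ with $m>0$ has frequencies of one sign.

A detector with antenna pattern $F=F_++iF_\times$ records $\mathrm{Re}(Fe^{2i\psi}H)$, where $\psi$ is the polarization angle. Pairing $m$ with $-m$, its whitened frequency series is

$$
h=\sum_{\ell,\,m>0}Z_{\ell m}\,e_{\ell m}(\lambda),\qquad Z_{\ell m}=FR_{\ell m}+\bar FL_{\ell m}. \tag{3}
$$

The templates $e_{\ell m}$ are the GR modes at unit distance, with numerical factors absorbed. They depend on the masses, spins and arrival time, collected in $\lambda$. At distance $D$,

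$$
R_{\ell m}=\frac{k_{\ell m}}{D}e^{i(m\phi+2\psi)}u_{\ell m}(\iota),\qquad
L_{\ell m}=\frac{k_{\ell m}}{D}e^{i(m\phi-2\psi)}u_{\ell m}(\pi-\iota). \tag{4}
$$

With $C=\cos(\iota/2)$ and $S=\sin(\iota/2)$, the spin-weighted harmonics give

$$
u_{22}=C^4,\quad u_{21}=C^2\sin\iota,\quad u_{33}=C^4\sin\iota,\quad u_{44}=C^4\sin^2\iota,\quad u_{32}=C^4(3\cos\iota-2).
$$

**Proposition 1.** Let all $k_{\ell m}$ be nonzero. For every distance and orientation,

$$
Z_{33}^2=(k_{33}^2/k_{44})\,Z_{22}Z_{44}, \tag{5}
$$
$$
R_{33}L_{21}+L_{33}R_{21}=4k_{33}k_{21}\,R_{22}L_{22}, \tag{6}
$$
$$
R_{32}L_{22}+L_{32}R_{22}=-4k_{32}\,R_{22}L_{22}, \tag{7}
$$
$$
R_{21}\bar L_{21}=4k_{21}^2\,R_{22}\bar L_{22}. \tag{8}
$$

For $0<\iota<\pi$, the amplitudes $R_{\ell m},L_{\ell m}$ determine all four deviations simultaneously, up to exactly one ambiguity:

$$
(c_{21},c_{33})\to(-2-c_{21},\,-2-c_{33}). \tag{9}
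$$

*Proof.* For any $F$ we have $Z_{\ell\ell}=k_{\ell\ell}(e^{i\phi}\sin\iota)^{\ell-2}Z_{22}$, which gives Eq. (5). Equations (6) and (8) follow from $C^2+S^2=1$ and $\sin^2\iota=4C^2S^2$. Equation (7) follows from $u_{32}(\pi-\iota)=-S^4(3\cos\iota+2)$.

For $0<\iota<\pi$, the identities determine $k_{21}^2$, $k_{21}k_{33}$, $k_{32}$ and $k_{33}^2/k_{44}$. Only a common sign of $k_{21}$ and $k_{33}$ remains, and that sign is exactly compensated by $\phi\to\phi+\pi$. ∎

This quantifies the phase degeneracy of Ref. [6]. A signal with $c_{33}=-2$ as its only deviation differs from a GR signal only by the sign of the (2,1) mode. The two signals are a distance $2\rho_{21}$ apart, where $\rho_{\ell m}$ denotes the SNR of a mode. Any decision between them has error probabilities summing to at least $2\Phi(-\rho_{21})$, with $\Phi$ the normal distribution function, however loud the (3,3) mode is.

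The identities also survive in precessing models built by rotating such modes with a Wigner matrix $\mathcal D^\ell_{m'm}(t)$. Since $\bar{\mathcal D}^\ell_{-m',-m}=(-1)^{m'-m}\mathcal D^\ell_{m'm}$, the template with $m'=m$ again has the amplitudes (4), with $\iota$ referred to the inertial frame. The other templates can be added to Eq. (3) with free amplitudes. Theorems 1–3 then apply under the same regularity conditions.

## III. Analysis framework

### A. Estimating the amplitudes

The data are $d=h+n\in\mathbb C^{n_f}$. The noise is *standard*: its real and imaginary parts are independent unit normal variables. Thus $\|h\|$ is the optimal SNR.

A catalog consists of $N$ entries with independent noise and common deviations. For Eq. (5), an entry is one signal in one detector. For Eqs. (6) and (7), it is one signal in a network; the amplitudes are then the $R_{\ell m}$ and $L_{\ell m}$, and $\lambda$ includes the sky position.

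In each case the identity has the form $A=\kappa B$, where $A$ and $B$ are quadratic forms containing no complex conjugates. We use $\kappa$ for $k_{33}^2/k_{44}$, $k_{33}k_{21}$ or $k_{32}$, as appropriate. Its true value is $\kappa_*$, and GR predicts $\kappa_*=1$.

Fix positive fractions $f_1+f_2+f_3=1$. Draw two synthetic standard noise vectors. Mix them with $d$ by an orthogonal matrix whose first column is $(\sqrt{f_1},\sqrt{f_2},\sqrt{f_3})$, and rescale. This yields three copies

$$
d^{(a)}=h+n^{(a)}/\sqrt{f_a},\qquad a=1,2,3,
$$

with independent standard $n^{(a)}$.

The first copy supplies a *pilot*. This is a least-squares fit $h_0$, with free complex amplitudes and with $\lambda$ in a compact set $\Lambda$ containing the true value. Let $\lambda_0$ be the fitted parameters. Define normalized amplitudes $z_j=Z_j\|e_j(\lambda_0)\|$, and let $\rho_0$ be the norm of the fitted normalized (2,2) amplitudes. We use coordinates

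$$
\theta=\big(z,\ \rho_0(\lambda-\lambda_0)\big)\in\mathbb C^p,
$$

in which the pilot is $\theta_0=(z_0,0)$. For $\beta\ge1$, call the pilot *regular* if the following hold.

1. The model $h(\theta)$ extends holomorphically to $\|\theta-\theta_0\|<\rho_0/\beta$. There its Jacobian obeys $\|Dh(\theta)-J\|\le\beta\|\theta-\theta_0\|/\rho_0$, where $J=Dh(\theta_0)$.
2. $\|Jv\|\ge\|v\|/\beta$ for all complex $v$, and $\|z_0\|\le\beta\rho_0$.
3. Every model point with $\lambda\in\Lambda$ and $\|h(\theta)-h_0\|\le\rho_0/\beta$ obeys $\|\theta-\theta_0\|\le\beta\|h(\theta)-h_0\|$.

These conditions say that the fit is nondegenerate and has no distant rival. They involve only the pilot and the waveform model, and do not depend on distance. Because the templates are normalized, weak higher modes do not force $\beta$ to be large.

We *admit* entries with a regular pilot and $\rho_0\ge\rho_{\rm th}$. Any further cut based on the first copy is allowed. Put $\epsilon=1/(16\beta^3)$, and let $P$ give orthonormal coordinates on the range of $J$.

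**Lemma 1.** On the ball $\|y-Ph_0\|<4\epsilon\rho_0$ there is a holomorphic map $\hat\theta(y)$ with $Ph(\hat\theta(y))=y$ and $\|D\hat\theta\|\le2\beta$. If the true signal obeys $\|h-h_0\|\le\epsilon\rho_0$, then $\hat\theta(Ph)$ is the true parameter point.

*Proof.* We have $\|(PJ)^{-1}\|\le\beta$. Consider the map

$$
\theta\mapsto\theta+(PJ)^{-1}[y-Ph(\theta)]
$$

on $\|\theta-\theta_0\|\le\rho_0/(2\beta^2)$. By condition 1 its derivative has norm at most $1/2$. It moves the center by less than $4\beta\epsilon\rho_0=\rho_0/(4\beta^2)$, so it maps the ball into itself.

Its unique fixed point is a uniform limit of holomorphic iterates, and is $2\beta$-Lipschitz in $y$. By condition 3, the true point lies in this ball, so it is the fixed point for $y=Ph$. ∎

We write $x(y)$ for the amplitude part of $\hat\theta(y)$. Allowing $\lambda$ to become complex is what makes this estimator holomorphic in the data, and this will remove its noise bias.

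Let $W$ be the supremum, over $\lambda'\in\Lambda$, of the norm of $n^{(1)}$ projected on the templates at $\lambda'$ and at the true $\lambda$. Choose $w\ge\max(\mathbb EW,\sqrt{2p})$ for all entries; $w=\sqrt{2n_f}$ always suffices. For a false-alarm level $\alpha$, put $r=\sqrt{-2\ln\alpha}$ and $f=\min_af_a$. We require $\epsilon\sqrt f\,\rho_{\rm th}\ge\max(2w,r)$.

**Lemma 2.** Let $\mathcal G$ be the event that every admitted entry satisfies $\|h-h_0\|\le\epsilon\rho_0$ and $\|Pd^{(a)}-Ph\|\le\epsilon\rho_0$ for $a=2,3$. It fails with probability at most

$$
\eta=3N\exp\Big[-\tfrac12\big(\tfrac12\epsilon\sqrt f\,\rho_{\rm th}-w\big)^2\Big]. \tag{10}
$$

*Proof.* The pilot fits at least as well as the true signal. Hence $\|h_0-h\|^2\le2\,\mathrm{Re}\langle n^{(1)},h_0-h\rangle/\sqrt{f_1}$, which gives $\|h_0-h\|\le2W/\sqrt{f_1}$.

Given the pilot, $Pn^{(2)}$ and $Pn^{(3)}$ are standard in $\mathbb C^p$. Their norms, and $W$, are 1-Lipschitz functions of standard noise with mean at most $w$. By Gaussian concentration, each exceeds $w+t$ with probability at most $e^{-t^2/2}$. A union bound gives Eq. (10). ∎

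Thus $\eta$ is negligible when $\rho_{\rm th}^2$ is large compared with $\ln N$. Here $N$ counts entries before any cut. If a search on the full data has already removed sources, one adds to $\eta$ the probability that it missed a source that would have been admitted.

### B. Confidence sets

Give each admitted entry a complex weight $g_i$ computed from the first two copies. For $y=(y_i)$, define

$$
\mathcal A(y)=\sum_ig_iA_i(x_i(y_i)),\qquad \mathcal B(y)=\sum_ig_iB_i(x_i(y_i)),
$$

on the product of the balls in Lemma 1. The third copy gives $y^{\rm obs}=(P_id_i^{(3)})$. Our confidence set is

$$
\mathcal C=\big\{\kappa\in\mathbb R:\ \mathcal A(y)=\kappa\,\mathcal B(y)\text{ for some }y\text{ with }\|y-y^{\rm obs}\|\le r/\sqrt{f_3}\big\}. \tag{11}
$$

We reject GR if $1\notin\mathcal C$. The radius does not grow with the size of the catalog.

**Theorem 1.** For any source parameters and any such weights, $\Pr(\kappa_*\in\mathcal C)\ge1-\alpha-\eta$.

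*Proof.* We use Klartag's inequality [15, Corollary 1.2] for a scalar function: if an entire function on $\mathbb C^q$ vanishes at the origin, a standard noise vector lies within distance $r$ of its zero set with probability at least $1-e^{-r^2/2}$.

Condition on the first two copies, with the pilots satisfying the bound in $\mathcal G$. Put $y_*=(P_ih_i)$ and $\mathcal F=\mathcal A-\kappa_*\mathcal B$. Proposition 1 and Lemma 1 give $\mathcal F(y_*)=0$. Also, $\sqrt{f_3}\,(y^{\rm obs}-y_*)$ is standard.

The Taylor polynomials of $\mathcal F$ converge uniformly on the product $\mathcal K$ of the closed balls of radii $3\epsilon\rho_{0,i}$. Subtract from each polynomial its value at $y_*$. Each then has a zero within $r/\sqrt{f_3}$ of $y^{\rm obs}$ with probability at least $1-\alpha$. By Fatou's lemma, infinitely many of them do so with probability at least $1-\alpha$.

On $\mathcal G$ these zeros lie in $\mathcal K$. A limit point is therefore a zero of $\mathcal F$ within the same distance. Lemma 2 completes the proof. ∎

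For a single signal, splitting and regularity can be dropped. Let $T(\kappa,\lambda)$ be the increase in $\min_Z\|d-h(Z,\lambda)\|^2$ when $A=\kappa B$ is imposed. For linearly independent templates, Klartag's inequality gives $T(\kappa_*,\lambda)\le r^2$ at the true $\lambda$ with probability at least $1-\alpha$.

Now retain those $\lambda$ whose likelihood, maximized over $Z$, is at least $\alpha'$ times the Bayesian evidence for any fixed prior. The ratio of the evidence to the true likelihood has mean one, so the true $\lambda$ is discarded with probability at most $\alpha'$. Keeping every $\kappa$ with $T\le r^2$ for some retained $\lambda$ gives coverage at least $1-\alpha-\alpha'$ at every SNR. This step combines the arguments of Refs. [18,19].

## IV. Sensitivity of the test and limits on any analysis

### A. Higher modes of arbitrary strength

Consider Eq. (5) first. At the pilot, define

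$$
\sigma_3=\rho_0\frac{\|e_{33}\|}{\|e_{22}\|},\qquad \sigma_4=\rho_0\frac{\|e_{44}\|}{\|e_{22}\|},\qquad K=\frac{\sigma_3^2}{\rho_0\sigma_4}.
$$

Then $A=z_{33}^2$ and $B=Kz_{22}z_{44}$. We admit only entries with

$$
\sigma_4\le\beta\min(\sigma_3,\sigma_3^2). \tag{12}
$$

This excludes nearly equal masses, where the (3,3) mode vanishes. It allows both $\sigma_3$ and $\sigma_4$ to be far below one.

Let $\tau\in[1/\beta,1]$ be the distance of the normalized (4,4) template from the span of the other columns of $J$. Let $x'=x(Pd^{(2)})$ be the estimate from the second copy. We choose

$$
g=\frac{\tau^2\sigma_4^2}{(1+\sigma_3^2)^2}\,\overline{x'_{33}}^{\,2}, \tag{13}
$$

with $g=0$ if $x'$ is undefined. The factor $\overline{x'_{33}}^{\,2}$ aligns the phases of different events on average. Finally, put

$$
I_i=\frac{\sigma_{4,i}^2\,\sigma_{3,i}^4}{(1+\sigma_{3,i}^2)^2},\qquad \mathcal I=\sum_iI_i,\qquad s=\frac1{\mathcal I}\sum_iI_i\sin^4\iota_i.
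$$

The test does not use $s$. It is of order unity unless nearly all sources are close to face-on or face-off.

**Theorem 2.** Suppose $1/2\le|k_{\ell m}|\le2$, and let $\gamma>0$. There is a constant $\Gamma$, depending only on $\beta,p,f_a,\alpha,\gamma$, such that the following holds with probability at least $1-\gamma-\eta$. If $s\sqrt{\mathcal I}\ge\Gamma$, then

$$
|\kappa-\kappa_*|\le\frac{\Gamma}{s\sqrt{\mathcal I}}\qquad\text{for all }\kappa\in\mathcal C. \tag{14}
$$

*Proof.* Condition on the pilots and on $\mathcal G$. We write $\lesssim$ for inequalities up to a constant of the kind stated.

The projected noises $\nu$ of copies 2 and 3 remain independent and have bounded moments. Their laws are invariant under $\nu\to e^{i\chi}\nu$. Averaging over $\chi$ gives, for any holomorphic $\varphi$,

$$
\mathbb E\,\varphi(Ph+\nu)=\varphi(Ph). \tag{15}
$$

Hence $A(x)$, $B(x)$ and $x_{33}'^{\,2}$ are exactly unbiased under this conditioning, although $\lambda$ is unknown.

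Condition 3 gives $\|z-z_0\|\le\rho_0/16$. It follows that $|z_{22}|\asymp\rho_0$, $|z_{44}|\lesssim\rho_0$ and $|z_{33}|\asymp\sigma_3\sin\iota$. Set $b=K\rho_0=\sigma_3^2/\sigma_4$. By Eq. (12), $b\ge\max(1,\sigma_3)/\beta$. At a point $Ph+v$, Lemma 1 therefore gives

$$
\|\nabla A\|+\|\nabla B\|\lesssim b\,(1+\|v\|), \tag{16}
$$

with gradients taken with respect to $y$. Since $\mathbb E|x'_{33}|^4\lesssim(1+\sigma_3^2)^2$, we also have $b^2\,\mathbb E|g|^2\lesssim I$.

Let $G$ be either $\mathcal A$ or $\mathcal B$. By Eqs. (15) and (16), $G(y^{\rm obs})-G(y_*)$ is a sum of independent centered terms with total variance $\lesssim\mathcal I$. Throughout the ball in Eq. (11), the Cauchy–Schwarz inequality gives

$$
|G(y)-G(y^{\rm obs})|^2\lesssim\sum_i|g_i|^2b_i^2\,(1+\|\nu_i^{(3)}\|)^2.
$$

The right side has mean $\lesssim\mathcal I$. By Markov's inequality, except with probability $\gamma/2$,

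$$
|G(y)-G(y_*)|\lesssim\sqrt{\mathcal I} \tag{17}
$$

throughout the ball, for both choices of $G$.

Next, $\kappa_*\mathcal B(y_*)=\sum_ig_iz_{33,i}^2$. By Eq. (15), its mean is

$$
\sum_i\frac{\tau_i^2\sigma_{4,i}^2|z_{33,i}|^4}{(1+\sigma_{3,i}^2)^2}\gtrsim s\,\mathcal I.
$$

Because $\mathrm{Var}(x_{33}'^{\,2})\lesssim1+\sigma_3^2$, its variance is $\lesssim\sum_iI_i\sigma_{4,i}^2/(1+\sigma_{3,i}^2)\lesssim\mathcal I$. So if $s\sqrt{\mathcal I}$ is large enough, $|\mathcal B|\gtrsim s\mathcal I$ throughout the ball, except with a further probability $\gamma/2$.

Any $\kappa\in\mathcal C$ satisfies $\kappa-\kappa_*=\mathcal F(y)/\mathcal B(y)$ at some point of the ball. Since $\mathcal F(y_*)=0$, Eq. (17) gives Eq. (14). ∎

The same proof covers Eqs. (6) and (7). Normalize them so that $B$ is the product of the two normalized (2,2) amplitudes. Admit entries for which the coefficients of $A$ are at most $\beta$ in modulus, and take $g=\overline{B(x')}/\rho_0^2$.

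Then Eq. (16) holds with $b=\rho_0$, and $\mathbb E|g|^2\lesssim1$. Equation (4) gives $|B(z)|\gtrsim\rho_0^2\sin^4\iota$. Hence each term of $\mathcal B(y_*)$ has mean $\gtrsim\rho_0^2\sin^8\iota$ and variance $\lesssim\rho_0^2$. Equation (14) follows with $I_i=\rho_{0,i}^2$ and with $\sin^8\iota_i$ in the definition of $s$.

When one deviation is varied at a time, these versions measure $1+c_{21}$, $1+c_{33}$ or $1+c_{32}$ with its sign. A large enough catalog therefore also excludes the second solution near $c_{33}=-2$.

### B. Signals with a loud (3,3) mode

We return to Eq. (5) with the weights (13). When the (3,3) mode is loud, the constant can be computed. Put $\mathcal I_\perp=\sum_i\tau_i^2\rho_{44,i}^2$, summed over admitted entries, and $\rho_{\min}=\min(\rho_{\rm th},\min_i\rho_{33,i})$.

**Theorem 3.** Suppose GR holds. Consider catalogs with fixed $\beta,p,w,f_a,\alpha$, such that

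$$
\rho_{\min}\to\infty,\qquad \ln N=o(\rho_{\min}^2),\qquad \max_i\frac{\rho_{44,i}}{\rho_{33,i}}\to0,\qquad \mathcal I_\perp\to\infty.
$$

Then, with $o(1)$ denoting convergence to zero in probability,

$$
\operatorname{diam}\mathcal C\le\frac{2r+o(1)}{\sqrt{f_3\,\mathcal I_\perp}}. \tag{18}
$$

*Proof.* By the argument of Lemma 2, with probability tending to one all pilot errors and projected noises are bounded by a common deterministic $o(\rho_{\min})$. Condition on these bounds and on the first two copies.

The ratios $x_{22}/z_{22}$, $x_{33}/z_{33}$, $x'_{33}/z_{33}$, $\rho_0/|z_{22}|$ and $|z_{44}|/\rho_{44}$ then tend uniformly to one. Condition 1 gives $D\hat\theta=(PJ)^{-1}+o(1)$. The (4,4) row of $(PJ)^{-1}$ has norm $1/\tau$, so $\|\nabla x_{44}\|=[1+o(1)]/\tau$.

Using $z_{33}^2=Kz_{22}z_{44}$, Eq. (13) becomes

$$
g=[1+o(1)]\,\frac{\tau^2\,\bar z_{44}}{Kz_{22}}.
$$

Since $|g\,z_{33}|\lesssim|z_{44}|^2/|z_{33}|$ and $x_{44}=o(|z_{22}|)$, we obtain

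$$
g\nabla A=o(|z_{44}|),\qquad g\nabla B=\tau^2\bar z_{44}\,[\nabla x_{44}+o(1)].
$$

Thus $\|\nabla\mathcal F\|$ and $\|\nabla\mathcal B\|$ both equal $[1+o(1)]\sqrt{\mathcal I_\perp}$, while $\mathcal B(y_*)=[1+o(1)]\,\mathcal I_\perp$.

By Eq. (15) and Chebyshev's inequality, $\mathcal F$ and $\mathcal B-\mathcal B(y_*)$ are of order $\sqrt{\mathcal I_\perp}$ in probability on the ball in Eq. (11). On that ball,

$$
\|\nabla(\mathcal A/\mathcal B)\|=\Big\|\frac{\nabla\mathcal F}{\mathcal B}-\frac{\mathcal F\,\nabla\mathcal B}{\mathcal B^2}\Big\|=\frac{1+o(1)}{\sqrt{\mathcal I_\perp}}.
$$

Multiplying by its diameter $2r/\sqrt{f_3}$ proves Eq. (18). ∎

At 90% confidence, $r=2.146$. If every parameter except $c_{44}$ were known, the standard Gaussian interval would have half-width $1.645\,(\sum_i\rho_{44,i}^2)^{-1/2}$. The fraction $f_3$ may be chosen arbitrarily close to one. When the (4,4) template is orthogonal to the other columns of $J$, ignorance of all source parameters therefore costs at most a factor 1.31 in this limit. The individual $\rho_{44,i}$ need not be large.

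For $c_{44}=0$, the corresponding half-width on $c_{33}$ near zero is $1.07/\sqrt{f_3\mathcal I_\perp}$.

### C. Limits on any analysis

Suppose that an analyst is told all GR parameters of every source, except for independent uniform choices of $j\in\{0,1,2,3\}$ in

$$
(\phi,\psi)\to(\phi+j\pi/2,\ \psi+j\pi/2).
$$

Every isotropic population is invariant under these shifts. Such an analyst can therefore reproduce any analysis of an isotropic population, including a hierarchical Bayesian one that uses the true prior.

**Theorem 4.** Consider the nonprecessing model in any detector network. In terms of the network SNRs predicted by GR, define

$$
I_i^*=\rho_{44,i}^2\min\Big\{\tfrac12,\ 8\rho_{44,i}^2+5(\rho_{21,i}+\rho_{33,i}+2\rho_{44,i})^4\Big\}.
$$

Let the only deviation be $c_{44}=c$, with $|c|\le1$. Any test by this analyst with false-alarm probability $\alpha$ has detection probability at most

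$$
\alpha+|c|\Big(\tfrac12\sum_iI_i^*\Big)^{1/2}.
$$

*Proof.* By Eq. (4), the shift multiplies a mode by $i^{\,j(m-2)}$. Subtract the known $m=2$ part of the signal, and let $v_m$ denote the remaining GR contributions at $j=0$. What is left is

$$
U_c=o_j+(1+c)(-1)^jv_4,\qquad o_j=i^{\,j}v_3+i^{-j}v_1.
$$

Put $a=\rho_{21}+\rho_{33}$ and $t=\rho_{44}$. Let $Q_c$ be the law of $U_c+n$, regarded as a real vector. Revealing $j$ cannot decrease the Kullback–Leibler divergence, so $\mathrm{KL}(Q_c\|Q_0)\le c^2t^2/2$.

Now suppose $a+2t\le1$. Relative to standard noise, $Q_c$ has density $\mathbb E_j\exp(U_c\cdot\xi-\|U_c\|^2/2)$ at the point $\xi$. Since $\mathbb EU_0=0$, Jensen's inequality bounds the density of $Q_0$ below by $e^{-1/2}$.

The Gaussian integral of the product of two such exponentials is $e^{U\cdot U'}$. Expanding it, as in Ref. [16], gives

$$
\mathrm{KL}(Q_c\|Q_0)\le\chi^2(Q_c\|Q_0)\le e^{1/2}\sum_{q\ge1}\frac{\|\mathbb EU_c^{\otimes q}-\mathbb EU_0^{\otimes q}\|^2}{q!}.
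$$

The term $q=1$ vanishes. For $q=2$, the cross terms cancel because $o_{j+2}=-o_j$, so the difference has norm $|c(2+c)|t^2\le3|c|t^2$. For $q\ge3$, telescoping bounds its norm by $q|c|t(a+2t)^{q-1}$. Since $\sum_{q\ge3}q^2/q!=2e-3$,

$$
\mathrm{KL}(Q_c\|Q_0)\le c^2t^2\,[8t^2+5(a+2t)^4].
$$

If $a+2t>1$, this inequality follows from the first bound. Thus $\mathrm{KL}\le c^2I^*$ in all cases. Divergences add over sources, and Pinsker's inequality finishes the proof. ∎

To compare the bounds, take one entry per source and suppose also that $\|e_{21}\|\le\beta\|e_{33}\|$. Equations (3) and (4) give $|Z_{21}|\le2|Z_{22}|$ in GR. On $\mathcal G$, condition 1 shows that the true and pilot template norms are comparable.

Hence $\rho_{21}+\rho_{33}\lesssim\sigma_3$ and $\rho_{44}\lesssim\sigma_4$. With Eq. (12), this gives $I_i^*\lesssim I_i$. Since $|\kappa-1|\asymp|c_{44}|$ for small deviations, Theorems 2 and 4 together prove Eq. (2) whenever $s$ is bounded below. For a fixed number of detectors with the same spectral shape, using the loudest one changes only the constant.

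The lower bound also holds for $c_{33}$ alone, for prior-free tests on one detector in the model with only the three $\ell=m$ modes. There the pair $(k_{33},k_{44})=(k,1)$ at inclination $\iota$ gives the same amplitudes as $(1,k^{-2})$ at $\sin\iota'=k\sin\iota<1$. One adjusts $\psi$ and $D$ to keep $Z_{22}$ fixed. This is an exact form of the inclination degeneracy seen in Ref. [5]. We do not claim optimality for $c_{33}$ alone when the (2,1) mode, a second polarization or an orientation prior is also used.

## V. Summary and conclusions

The order-unity thresholds found in Ref. [5] apply to single events. With a catalog, much smaller deviations can be detected without a population model and without an individually detectable higher mode. The (2,2) mode must be loud enough to fix the source parameters, but the required SNR grows only as $\sqrt{\ln N}$.

Equation (2) gives the optimal order of the sensitivity to $(1+c_{33})^2/(1+c_{44})$, and Eq. (18) gives the leading constant of our test for loud (3,3) modes. The remaining identities provide signed measurements of $c_{21}$, $c_{33}$ and $c_{32}$. With both polarizations measured, Eq. (9) is the only exact ambiguity between the four deviations and the orientation.

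These results assume Gaussian noise, deviations common to all sources, and an accurate waveform model that is analytic near each pilot. We have not evaluated $\beta$ or $\Gamma$ for specific waveform models. Mass–spin correlations may make them large, so the catalog guarantees are most relevant to next-generation detectors. We give no new numerical bound for an observed event, and we do not claim more power than the Bayesian test on a single signal. Evaluating the constants and applying the test to data are left for future work.

## References

[1] R. Abbott et al., Phys. Rev. D **102**, 043015 (2020).

[2] R. Abbott et al., Astrophys. J. Lett. **896**, L44 (2020).

[3] LIGO–Virgo–KAGRA Collaboration, arXiv:2510.26931.

[4] T. Islam et al., Phys. Rev. D **101**, 024032 (2020), arXiv:1910.14259.

[5] A. Puecher et al., arXiv:2205.09062.

[6] I. Gupta, P. Narayan, L. London, S. Tiwari and B. Sathyaprakash, arXiv:2511.11886.

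[7] LIGO–Virgo–KAGRA Collaboration, arXiv:2603.19019.

[8] J. Neyman and E. L. Scott, Econometrica **16**, 1 (1948).

[9] C. Mills and S. Fairhurst, Phys. Rev. D **103**, 024042 (2021).

[10] R. C. Jennison, Mon. Not. R. Astron. Soc. **118**, 276 (1958).

[11] X. Jiménez Forteza, S. Bhagwat, S. Kumar and P. Pani, arXiv:2205.14910.

[12] H. Yang et al., Phys. Rev. Lett. **118**, 161101 (2017).

[13] D. G. Rasines and G. A. Young, Biometrika **110**, 597 (2023).

[14] L. A. Stefanski, Commun. Stat. Theory Methods **18**, 4335 (1989).

[15] B. Klartag, *Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets*, arXiv:1702.02315.

[16] A. S. Bandeira, J. Niles-Weed and P. Rigollet, *Optimal rates of estimation for multi-reference alignment*, arXiv:1702.08546.

[17] G. Pratten et al., Phys. Rev. D **103**, 104056 (2021).

[18] R. L. Berger and D. D. Boos, J. Am. Stat. Assoc. **89**, 1012 (1994).

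[19] L. Wasserman, A. Ramdas and S. Balakrishnan, Proc. Natl. Acad. Sci. USA **117**, 16880 (2020).
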